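\documentclass[a4paper, 10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[arrow, matrix, curve]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\LY}{\mathcal{L}_Y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\GJ}{\mathrm{GJ}}
\DeclareMathOperator*{\colim}{colim}

\title{The Analytical Assembly Map and a Frame of the Mishchenko Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a countable torsion-free group, Kasparov's assembly map agrees with the index map obtained by twisting with the Mishchenko line bundle. This is a theorem of Land, proved again by Kaad and Proietti. We give a simpler proof. Every section of the Mishchenko bundle intertwines the dual coaction with the trivial one, so a finite frame of the bundle yields an explicit partial isometry between the projections that define the two maps.
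\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
A countable discrete group $G$ without torsion has two standard maps from $K$-homology to the $K$-theory of its group $C^*$-algebra,
\[ \mathcal{A}\colon RK^G_*(EG)\longrightarrow K_*(C^*G) \qquad\text{and}\qquad \MF\colon RK_*(BG)\longrightarrow K_*(C^*G). \]
The first is the analytical assembly map, built from Kasparov's descent homomorphism and a cut-off projection. The second twists a $K$-homology class with the Mishchenko line bundle and takes the index. Land \cite{Land} proved that they agree under the usual identification of their domains. His theorem allows results on the Baum-Connes assembly map, which are typically proved for $\mathcal{A}$, to be applied to the indices of elliptic operators. The purpose of this note is to simplify its proof.

Land factors the descent homomorphism through the dual coaction $\Delta$, an idea he attributes to Higson. This reduces the theorem to an equality in $K_0((C_0(X)\rtimes G)\otimes C^*G)$, where $X\subset EG$ is cocompact. He obtains the equality from a chain of isomorphisms of Hilbert modules, which rests on results of Buss and Echterhoff about generalized fixed point modules.

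The simplest earlier proof we know of is that of Kaad and Proietti \cite[Theorem A and Section 2]{KP}, written for the reduced group $C^*$-algebra. It has four steps. The inverse of the identification of the domains is expressed as an equivariant Kasparov product with a correspondence $Z$. The module of sections of the Mishchenko bundle is rewritten, following Connes, as a completion of $C_c(X)$. This completion is identified with the tensor product of an imprimitivity bimodule and $Z\rtimes_rG$. Finally, the compatibility of descent with Kasparov products is applied.

We keep Land's reduction and prove the equality by writing down a partial isometry. Sections of the Mishchenko bundle are equivariant functions $X\to C^*G$, and a partition of unity gives a row $s$ of sections with $ss^*=1$. The bundle is then represented by the projection $q=s^*s$. Equivariance of $s$ says that $\Delta(a)s=s(a\otimes1)$ for $a\in C_0(X)\rtimes G$. So if $p$ is the cut-off projection, then
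\[ v=s(p\otimes1) \qquad\text{satisfies}\qquad vv^*=\Delta(p),\quad v^*v=q(p\otimes 1), \]
and this is the required equality. None of the four steps above is needed. We form no interior tensor product of Hilbert modules, and the only property of the Kasparov product that enters the comparison is its naturality under $*$-homomorphisms. To see that the identification of the domains is bijective we use, like both earlier proofs, the dual Green-Julg theorem and the Morita invariance of $KK$-theory.

The row $s$ is the usual way of exhibiting the sections as a projective module, compare \cite[Section 2]{RWY} and \cite[Section 2]{KP}, and the intertwining relation is a version of Fell's absorption principle. Our contribution is the observation that these two facts already give the comparison.

Section 2 defines $\mathcal{A}$, and section 3 defines $\MF$ and constructs $s$. Section 4 states and proves the theorem. The facts we share with \cite{Land} are proved again, so no result of \cite{Land} or \cite{KP} is assumed.

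\section{Kasparov's Construction of the Assembly Map}

\noindent
Throughout, $G$ is a countable discrete group and $X$ is a second countable, locally compact Hausdorff space with a free, proper and cocompact $G$-action. We put
\[ Y=X/G,\qquad A=C_0(X)\rtimes G,\qquad D=C^*G, \]
using the full crossed product and the full group $C^*$-algebra. Tensor products of $C^*$-algebras are minimal. We regard $G$ as a group of unitaries in $D$, and write $u_g$ for the canonical unitaries in the multiplier algebra $M(A)$. Thus
\[ u_gfu_g^*=g\cdot f,\qquad (g\cdot f)(x)=f(g^{-1}x), \]
for $f\in C_b(X)\subset M(A)$. Functions on $Y$ are viewed as invariant functions on $X$, so that $C(Y)$ is central in $M(A)$.

A \emph{cut-off function} is a non-negative $\theta\in C_c(X)$ with $\sum_g(g\cdot\theta)^2=1$. To obtain one, take a non-negative $\eta\in C_c(X)$ that does not vanish identically on any orbit and divide it by $(\sum_g(g\cdot\eta)^2)^{1/2}$. We fix $\theta$ and set
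\[ p=\sum_{g\in G}\theta u_g\theta=\sum_{g\in G}\theta\,(g\cdot\theta)\,u_g\in A. \]
The sum is finite because the action is proper.

\begin{Lemma}\label{projection}
The element $p$ is a projection, and any two cut-off functions give homotopic projections. For $f\in C_b(X)$ and $g\in G$ we have $p\,fu_g\,p\in C(Y)p$.
\end{Lemma}
\begin{proof}
Put $\varphi=\theta f\,(g\cdot\theta)\in C_c(X)$. Substituting $l=hgk$ gives
\[ p\,fu_g\,p=\sum_{h,k}\theta u_h\,\varphi\,u_{gk}\theta=\sum_{h,l}(h\cdot\varphi)\,\theta u_l\theta=\Big(\sum_h h\cdot\varphi\Big)p, \]
and the locally finite sum in brackets lies in $C(Y)$. Taking $f=1$ and $g=e$ shows that $p^2=p$, and clearly $p^*=p$. Two cut-off functions $\theta_0,\theta_1$ are joined by the norm-continuous path of cut-off functions $((1-r)\theta_0^2+r\theta_1^2)^{1/2}$, $r\in[0,1]$. These are supported in one compact set, so their projections form a norm-continuous path.
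\end{proof}

A class $\alpha\in KK^G_*(C_0(X),\C)$ is given by a cycle $(\h,\pi,U,F)$, where $(\pi,U)$ is a covariant representation on a Hilbert space $\h$. Cycles are graded in even degree and ungraded in odd degree, and the same formulas apply to both. The \emph{descent} $j^G(\alpha)\in KK_*(A,D)$ of \cite[Theorem 3.11]{Kas} is represented on the completion of the right $\C G$-module $C_c(G,\h)$, with inner product, left action and operator
\begin{equation}\label{descent}
\begin{gathered}
\langle\xi,\xi'\rangle=\sum_{g,h}\langle\xi(g),\xi'(h)\rangle\,g^{-1}h,\\
(fu_g\,\xi)(h)=\pi(f)U_g\,\xi(g^{-1}h),\qquad (\tilde F\xi)(h)=F\xi(h).
\end{gathered}
\end{equation}

\begin{Def}
The \emph{assembly map} of $X$ is
\[ \mu_X\colon KK^G_*(C_0(X),\C)\longrightarrow K_*(D),\qquad \mu_X(\alpha)=[p]\otimes_Aj^G(\alpha). \]
\end{Def}

Let $BG$ be a classifying CW-complex and $EG$ its universal cover. If $G$ is torsion-free, then $EG$ is also the classifying space for proper actions. The cocompact invariant subspaces $X\subset EG$ are the preimages of the compact subsets $Y\subset BG$. Each such $Y$ lies in a finite subcomplex, so $X$ satisfies our standing assumptions. For $X\subset X'$, a cut-off function on $X'$ restricts to one on $X$, and the restriction map $C_0(X')\rtimes G\to C_0(X)\rtimes G$ sends the one projection to the other. The maps $\mu_X$ are therefore compatible and induce the \emph{analytical assembly map}
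\[ \mathcal{A}\colon RK^G_*(EG)=\colim_{X\subset EG}KK^G_*(C_0(X),\C)\longrightarrow K_*(D). \]

\section{The Mishchenko Bundle and its Index Map}

\noindent
For a separable $C^*$-algebra $B$, let $\tau_D\colon KK_*(B,\C)\to KK_*(B\otimes D,D)$ be the map that sends a cycle $(\h,\rho,F)$ to $(\h\otimes D,\rho\otimes\id,F\otimes1)$, where $D$ acts on itself by left multiplication. For $c\in K_0(B\otimes D)$ and $z\in KK_*(B,\C)$ we write
\[ c\cap z=c\otimes_{B\otimes D}\tau_D(z)\in K_*(D). \]
The Kasparov product is natural: $\phi_*(b)\otimes_Bw=b\otimes_{B'}\phi^*(w)$ for a $*$-homomorphism $\phi\colon B'\to B$, $b\in K_0(B')$ and $w\in KK_*(B,D)$, see \cite[18.7]{Bla}. Since $\tau_D\,\phi^*=(\phi\otimes\id)^*\tau_D$ holds on cycles, it follows that
\begin{equation}\label{natural}
(\phi\otimes\id)_*(c)\cap z=c\cap\phi^*(z)\qquad\text{for } c\in K_0(B'\otimes D),\ z\in KK_*(B,\C).
\end{equation}

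The \emph{Mishchenko line bundle} over $Y$ is $\LY=X\times_GD$, where $G$ acts on $D$ by left multiplication. Its module of sections is
\[ \Gamma=\{\,t\in C_b(X,D) : t(gx)=g\,t(x)\text{ for all }g\in G,\ x\in X\,\}. \]
This is a Hilbert module over $C(Y,D)=C(Y)\otimes D$ under pointwise right multiplication and the inner product $\langle t,t'\rangle=t^*t'$.

\begin{Lemma}\label{frame}
There is a row $s=(s_1,\dots,s_n)$ of elements of $\Gamma$ with $ss^*=1$. The matrix $q=s^*s$ is a projection in $M_n(C(Y)\otimes D)$, and $\Gamma\cong q\,(C(Y)\otimes D)^n$.
\end{Lemma}
\begin{proof}
Cover $Y$ by open sets $V_1,\dots,V_n$ over which the covering $X\to Y$ is trivial. The trivializations give continuous maps $\gamma_i\colon X|_{V_i}\to G$ with $\gamma_i(gx)=g\gamma_i(x)$. Choose real $\chi_i\in C(Y)$ supported in $V_i$ with $\sum_i\chi_i^2=1$, and let $s_i=\chi_i\gamma_i$, extended by zero. Then $s_i\in\Gamma$ and $ss^*=\sum_i\chi_i^2=1$. Hence $q$ is a projection, and $t\mapsto s^*t$ is a unitary from $\Gamma$ to $q\,(C(Y)\otimes D)^n$ with inverse $\xi\mapsto s\xi$.
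\end{proof}

Thus the class $[\LY]\in K_0(C(Y)\otimes D)$ of the module of sections equals $[q]$.

\begin{Def}
The \emph{Mishchenko-Fomenko index map} of $Y$ is
\[ \MF_Y\colon KK_*(C(Y),\C)\longrightarrow K_*(D),\qquad \MF_Y(z)=[\LY]\cap z. \]
\end{Def}

This is the $KK$-theoretic form of the index of \cite{MF}. For compact subsets $Y\subset Y'$ of $BG$ the bundle $\mathcal{L}_{Y'}$ restricts to $\LY$, so by \eqref{natural} these maps induce
\[ \MF\colon RK_*(BG)=\colim_{Y\subset BG}KK_*(C(Y),\C)\longrightarrow K_*(D). \]

\section{Comparison of the Two Maps}

\noindent
We now prove the main theorem of \cite{Land}, with the same identification of the domains.

\begin{Thm}
Let $G$ be a countable, torsion-free, discrete group. The maps $\Phi_X$ of Definition \ref{identification} induce an isomorphism $\Phi$ for which the following diagram commutes:
\[\xymatrix@C=1.6cm{RK^G_*(EG) \ar[r]^-{\mathcal{A}} \ar[d]_-{\Phi}^-{\cong} & K_*(C^*G) \\ RK_*(BG) \ar[ur]_-{\MF} & }\]
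More generally, for any countable discrete $G$ and any $X$ as in section 2, the map $\Phi_X$ is an isomorphism and $\mu_X=\MF_Y\circ\Phi_X$.
\end{Thm}

The identification has two ingredients. One is the dual Green-Julg theorem \cite[20.2.7(b)]{Bla}. It states that for a countable discrete group $G$ and a separable $G$-$C^*$-algebra $B$ the map
\[ \GJ\colon KK^G_*(B,\C)\longrightarrow KK_*(B\rtimes G,\C),\qquad [\h,\pi,U,F]\longmapsto[\h,\pi\rtimes U,F], \]
is an isomorphism. The formula shows that it is natural in $B$.

The other is Green's Morita equivalence \cite{Green}, which we use in the form of the $*$-homomorphism
\[ \iota\colon C(Y)\longrightarrow A,\qquad \iota(f)=fp. \]

\begin{Prop}\label{green}
The map $\iota$ is an isomorphism onto $pAp$, and $p$ is a full projection. Consequently $\iota$ is a $KK$-equivalence.
\end{Prop}
\begin{proof}
The image of $\iota$ is $pAp$ by Lemma \ref{projection}. The coefficient of $u_e$ in $fp$ is $f\theta^2$, and every orbit contains a point where $\theta\neq0$, so $\iota$ is injective.

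Let $I$ be the closed ideal generated by $p$, and let $x$ be a point with $\theta(x)\neq0$. As the action is free and proper, there is $f\in C_c(X)$ with $f(x)\ne0$ and $f\,(g\cdot f)=0$ for all $g\neq e$. Then $I$ contains $fpf=f^2\theta^2$. So the functions in the invariant ideal $I\cap C_0(X)$ have no common zero. Hence $C_0(X)\subset I$ and $I=A$.

Therefore $pA$ is a $C(Y)$-$A$ imprimitivity bimodule, and its class in $KK(C(Y),A)$ is invertible. This class is $[\iota]$, because $C(Y)$ acts by zero on the complementary summand $(1-p)A$ of $A$.
\end{proof}

\begin{Def}\label{identification}
We define the isomorphism
\[ \Phi_X=\iota^*\circ\GJ\colon KK^G_*(C_0(X),\C)\longrightarrow KK_*(C(Y),\C). \]
\end{Def}

In other words, $\Phi_X$ is $\GJ$ followed by the product with the bimodule $pA$, which is the identification used in \cite[Section 4]{Land}. By Lemma \ref{projection} the homotopy class of $\iota$, and hence $\Phi_X$, is independent of $\theta$.

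The covariant pair $f\mapsto f\otimes1$, $g\mapsto u_g\otimes g$ defines the \emph{dual coaction}
\[ \Delta\colon A\longrightarrow A\otimes D,\qquad \Delta(fu_g)=fu_g\otimes g. \]
The next lemma is the reduction of Higson and Land \cite[Section 4]{Land}.

\begin{Lemma}\label{reduction}
For $\alpha\in KK^G_*(C_0(X),\C)$ we have $\mu_X(\alpha)=[\Delta(p)]\cap\GJ(\alpha)$.
\end{Lemma}
\begin{proof}
Let $\alpha=[\h,\pi,U,F]$, and write $\xi\in C_c(G,\h)$ as $\sum_h\xi(h)\otimes h\in\h\otimes\C G$. The formulas \eqref{descent} then say that $j^G(\alpha)$ is represented on $\h\otimes D$, with operator $F\otimes1$ and with $fu_g$ acting by $\pi(f)U_g\otimes g$. This is also the cycle that defines $\Delta^*\tau_D(\GJ(\alpha))$. By naturality of the product,
\[ \mu_X(\alpha)=[p]\otimes_A\Delta^*\tau_D(\GJ(\alpha))=[\Delta(p)]\cap\GJ(\alpha). \qedhere\]
\end{proof}

We come to the main step. The inclusion $C_0(X,D)=C_0(X)\otimes D\subset A\otimes D$ is non-degenerate, so bounded continuous functions $X\to D$ are multipliers of $A\otimes D$. Such functions commute with $C_0(X)\otimes1$, the constant function $d$ is the multiplier $1\otimes d$, and conjugation by $u_g\otimes1$ takes a function $t$ to $x\mapsto t(g^{-1}x)$.

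\begin{Prop}\label{key}
Let $s$ and $q$ be as in Lemma \ref{frame}. The row $v=s(p\otimes1)$, whose entries lie in $A\otimes D$, satisfies
\[ vv^*=\Delta(p)\qquad\text{and}\qquad v^*v=(\iota\otimes\id)(q). \]
In particular $[\Delta(p)]=(\iota\otimes\id)_*[\LY]$ in $K_0(A\otimes D)$.
\end{Prop}
\begin{proof}
For $t\in\Gamma$, the multiplier $(u_g\otimes g)\,t\,(u_g^*\otimes1)$ is the function $x\mapsto g\,t(g^{-1}x)=t(x)$. So $(u_g\otimes g)\,t=t\,(u_g\otimes1)$. Multiplying by elements of $C_0(X)\otimes1$ and taking linear combinations and limits, we obtain
\begin{equation}\label{intertwine}
\Delta(a)\,t=t\,(a\otimes1)\qquad\text{for all }a\in A,\ t\in\Gamma.
\end{equation}
Hence $v=\Delta(p)s$, and
\[ vv^*=\Delta(p)\,ss^*\,\Delta(p)=\Delta(p). \]
Since $C(Y)$ is central in $M(A)$, we have $(p\otimes1)\,b\,(p\otimes1)=(\iota\otimes\id)(b)$ for every $b\in C(Y)\otimes D$. Applying this to the entries of $q$ gives
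\[ v^*v=(p\otimes1)\,q\,(p\otimes1)=(\iota\otimes\id)(q). \qedhere\]
\end{proof}

\begin{proof}[Proof of the Theorem]
Lemma \ref{reduction}, Proposition \ref{key} and \eqref{natural} give, in turn,
\[ \mu_X(\alpha)=[\Delta(p)]\cap\GJ(\alpha)=(\iota\otimes\id)_*[\LY]\cap\GJ(\alpha)=[\LY]\cap\iota^*\GJ(\alpha)=\MF_Y(\Phi_X(\alpha)). \]
Now let $X\subset X'$ be cocompact invariant subspaces of $EG$, and use on $X$ the restriction of a cut-off function on $X'$. Then the two maps $\iota$ commute with the restriction maps. As $\GJ$ is natural, the isomorphisms $\Phi_X$ form an isomorphism of directed systems. Its colimit $\Phi$ is an isomorphism with $\mathcal{A}=\MF\circ\Phi$.
\end{proof}

\begin{Rmk}
If $X=G$, then $Y$ is a point and we may take $n=1$ and $s(x)=x$. In this case \eqref{intertwine} reduces to Fell's absorption principle, see \cite[Theorem 2.5.5]{BO}.
\end{Rmk}

\begin{Rmk}
The theorem also holds for the reduced group $C^*$-algebra. Let $\lambda\colon C^*G\to C^*_rG$ be the quotient map. The reduced assembly map is $\lambda_*\circ\mathcal{A}$. The projection $(\id\otimes\lambda)(q)$ represents the bundle $X\times_GC^*_rG$, so the reduced index map is $\lambda_*\circ\MF$. These two maps therefore agree under the same isomorphism $\Phi$.
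\end{Rmk}

\end{document}
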